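\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\ZN}{\mathbb Z_N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\ii}{\mathrm i}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Exact Dixmier averaging of optimal order]{Exact Dixmier averaging of optimal order in type ${\rm II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

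\begin{abstract}
Let $(\M,\tau)$ be a type ${\rm II}_1$ factor. Wen, Fang and Yao proved that finitely many elements of $\M$ can be compressed to their traces, simultaneously and exactly, by a finite partition of the identity. We find the optimal order of the size of this partition. Let $X_1,\dots,X_n$ be orthonormal self-adjoint elements of trace zero, and let $\Lambda=\|\sum_iX_i^2\|$. For every $N\geq C\Lambda$, where $C$ is universal, the identity is a sum of $N$ equivalent projections $E_j$ with $E_jX_iE_j=0$ for all $i,j$. In every type ${\rm II}_1$ factor, and for all possible $n$ and $\Lambda$, there are families which need at least $\Lambda+1$ projections. We deduce bounds for sums of projections, for simultaneous commutators, and for decompositions into a normal and a nilpotent operator.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\M$ is a type ${\rm II}_1$ factor with tracial state $\tau$. By Dixmier's theorem, $\tau(X)I$ is a norm limit of averages of unitary conjugates of $X$. Cao, Fang and Yao \cite{CFY} showed that no limit is needed when $X=X^*$: there is a finite partition $I=E_1+\dots+E_N$ into projections with $E_jXE_j=\tau(X)E_j$. Wen, Fang and Yao \cite{WFY} obtained one such partition for an arbitrary finite family of elements. Neither theorem estimates $N$ or prescribes the traces of the $E_j$.

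Estimates are available for \emph{approximate} compressions, for instance in the work of Popa \cite{Po22} and of Popa and Vaes \cite{PV}. Wang \cite{Wa} recently noted that the exact theorem gives no uniform bound on $N$, and worked around this by means of approximate compressions. We know of no earlier estimate in the exact problem, even for one general self-adjoint operator. How large must $N$ be?

Let $\F\subset\M$ be a finite set which contains a nonscalar element. Let $V$ be the real span of the real and imaginary parts of $X-\tau(X)I$, $X\in\F$. Choose a basis $X_1,\dots,X_n$ of $V$ with $\tau(X_iX_k)=\delta_{ik}$, and define the \emph{index} of $\F$, or of $V$, by
\[
\Lambda(\F)=\Big\|\sum_{i=1}^nX_i^2\Big\|.
\]
It does not depend on the basis, and
\[
n\leq\Lambda(\F)\leq n\max_{0\neq X\in V}\|X\|^2/\|X\|_2^2 .
\]

\begin{Theorem}[Main Theorem]\label{main}
There is a universal constant $C$ such that the following holds for all $\M$ and $\F$, with $\Lambda=\Lambda(\F)$.
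\begin{enumerate}
\item For every integer $N\geq C\Lambda$ there are mutually orthogonal and mutually equivalent projections $E_1,\dots,E_N\in\M$ with sum $I$ such that
\[
E_jXE_j=\tau(X)E_j\qquad(X\in\F,\ 1\leq j\leq N).
\]
Consequently $U=\sum_je^{2\pi\ii j/N}E_j$ satisfies $U^N=I$ and
\[
\frac1N\sum_{g=0}^{N-1}U^gXU^{-g}=\tau(X)I\qquad(X\in\F).
\]
\item Suppose that $\F$ spans a unital $*$-subalgebra. If a convex combination of $N$ inner automorphisms sends every $X\in\F$ to $\tau(X)I$, then $N\geq\Lambda+1$.
\end{enumerate}
\end{Theorem}

Thus $\M$ can be written as the $N\times N$ matrices over a corner in such a way that every $X\in\F$ has constant diagonal $\tau(X)$.

Given $n\geq1$ and a real $\Lambda\geq n$, an abelian subalgebra with $n+1$ atoms, the smallest of trace $1/(\Lambda+1)$, has index $\Lambda$. So in every type ${\rm II}_1$ factor, and for every possible pair $(n,\Lambda)$, the number of projections needed in the worst case lies between $\Lambda+1$ and $\lceil C\Lambda\rceil$. For finite-dimensional subalgebras the theorem determines this number up to a universal factor in each individual case. We do not determine the best $C$, and ours is very large. Nor is $\Lambda$ a lower bound for every family: a self-adjoint operator which is unitarily equivalent to its negative needs only two projections.

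The proof has three steps. We first solve the problem exactly in a free product, by a power series indexed by trees. Popa's free independence theorem turns this into approximate solutions in $\M$. Next, a second-order variational argument makes them exact outside a projection of arbitrarily small trace. Finally this projection is absorbed by a corner reserved in advance, at the cost of $O(\Lambda)$ further projections. The theorem of \cite{WFY} is used to construct that corner.

Passing to free position in an ultrapower is the method of \cite{Po14,Po22,PV}. Our estimate for sums over graphs is modelled on those of Mingo and Speicher \cite{MS} and Buchholz \cite{Bu}. The minimization in the second step follows the proof of the Borwein--Preiss principle \cite{BP}. The plan of the last step is that of the absorbing method in combinatorics, and the lower bound is an inequality of Pimsner--Popa type \cite{PiPo}.

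The main theorem makes several known applications quantitative.

\smallskip
\emph{Sums of projections.} By \cite{CFY}, a positive operator $A$ of trace one is a finite sum of projections. We show that it is a sum of $N$ equivalent projections for all $N\geq C\|A-I\|^2/\|A-I\|_2^2$.

\smallskip
\emph{Commutators.} Every element of trace zero is a commutator \cite{WFY}, with a universal norm bound \cite{Wa}. We write all members of a finite trace-zero family as commutators with one unitary of order $O(\Lambda)$, with control of the norms.

\smallskip
\emph{Schur-type decompositions.} Every operator is the sum of a normal and a nilpotent operator \cite{WFY}. We bound the order of nilpotency by $O(\Lambda)$.

\smallskip
Section 2 collects the tools, Section 3 contains the proof of the main theorem, and Section 4 gives the applications.

\section{Preliminaries}

We write $y^\circ=y-\tau(y)I$, and call the passage from $y$ to $y^\circ$ \emph{centering}. We fix a free ultrafilter $\omega$ on $\mathbb N$. The letters $V$, $X_i$, $n$ and $\Lambda$ keep their meaning from the introduction. A projection $E$ is \emph{null} if $EX_iE=0$ for all $i$. Note that $\|X\|^2\leq\Lambda\|X\|_2^2$ on $V$.

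\begin{Theorem}[{\cite[Theorem 3.1]{WFY}}]\label{wfy}
For every finite set $\F\subset\M$ there is a finite partition of $I$ into nonzero projections $E_j$ with $E_jXE_j=\tau(X)E_j$ for all $X\in\F$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 0.1]{Po14}}]\label{popa}
Every separable von Neumann subalgebra of $\M^\omega$ is free from some diffuse abelian von Neumann subalgebra of $\M^\omega$.
\end{Theorem}

\begin{Lemma}\label{fh}
There is a universal $c_0\geq1$ such that every self-adjoint $x$ of trace zero in a type ${\rm II}_1$ factor equals $\sum_{l=1}^{40}(u_lA_lu_l^*-A_l)$, with $u_l$ unitary, $A_l$ self-adjoint and $\|A_l\|\leq c_0\|x\|$.
\end{Lemma}

\begin{proof}
By Fack and de la Harpe \cite{FH}, $x$ is a sum of ten commutators $[a,b]$ with $\|a\|\|b\|\leq c_0\|x\|$. Write each $a$ as a combination of four unitaries, use $[u,b]=u(bu)u^*-bu$, and take real parts.
\end{proof}

\begin{Lemma}\label{corner}
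Let $Q$ be a projection with $\tau(I-Q)\leq1/(4\Lambda)$ and $\tau(QX_i)=0$ for all $i$. Then $QVQ$ has index at most $2\Lambda$ in $Q\M Q$.
\end{Lemma}

\begin{proof}
For $X\in V$ with $\|X\|_2=1$ we have $1-\tau(QXQX)\leq2\Lambda\tau(I-Q)\leq\frac12$. Choose the basis $X_i$ so that the $QX_iQ$ are orthogonal. Their squared $2$-norms in $Q\M Q$ are at least $\frac12$, and $\sum_i(QX_iQ)^2\leq\Lambda Q$.
\end{proof}

We write $\tr$ for the trace of $\M\vt\M^\op$, and put $\ad(y)=y\otimes1-1\otimes y^\op$. The next estimate is well known; compare \cite{BS}.

\begin{Lemma}\label{semi}
Let $s$ be a standard semicircular element free from $\M$. The map $a\otimes b^\op\mapsto asb$ extends to an $\M$-bimodule map $\xi\mapsto\xi\sharp s$ on $\M\vt\M^\op$, with $\|\xi\sharp s\|_2=\|\xi\|_2$ and $\|\xi\sharp s\|\leq2\|\xi\|$.
\end{Lemma}

\begin{proof}
The equality follows from freeness. Realize $s=\ell+\ell^*$, where $\ell^*y\ell=\tau(y)$ for $y\in\M$. For $\xi=\sum a_k\otimes b_k^\op$,
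\[
\Big\|\sum a_k\ell b_k\Big\|^2=\|(\tau\otimes\mathrm{id})(\xi\xi^*)\|\leq\|\xi\|^2 ,
\]
and similarly for $\ell^*$. Kaplansky's density theorem gives the general case.
\end{proof}

We use these facts about free cumulants \cite{NS}. The trace of a word of length $L$ is $\sum_{\pi\in NC(L)}\kappa_\pi$. Mixed cumulants of free subalgebras vanish. Moreover $\kappa_\pi=\sum_{\sigma\leq\pi}\mu(\sigma,\pi)\tau_\sigma$, where $\tau_\sigma$ is the product of the traces over the blocks of $\sigma$. Both $|\mu(\sigma,\pi)|$ and $|NC(L)|$ are at most $4^L$.

\begin{Lemma}\label{center}
Let $\II$ be a family of intervals in a word of length $L$, any two of them nested or disjoint. Center the subwords in $\II$, from the inside out. The trace of the result is $\sum\kappa_\pi$, taken over those $\pi\in NC(L)$ for which no interval in $\II$ is a union of blocks.
\end{Lemma}

\begin{proof}
Expanding the centerings gives one term, with sign $(-1)^{|\mathcal J|}$, for each $\mathcal J\subset\II$. In it the subwords in $\mathcal J$ are replaced by their traces. Its trace is the sum of $\kappa_\pi$ over the $\pi$ for which every interval in $\mathcal J$ is a union of blocks. Apply inclusion--exclusion.
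\end{proof}

Graphs may have loops and multiple edges. A \emph{bridge} is an edge which lies on no cycle.

\begin{Lemma}\label{network}
Let $G$ be a connected graph without bridges, with $a$ vertices and $b$ edges. For each vertex $x$ let $(\mathcal B_x,\tau_x)$ be a tracial von Neumann algebra. Let $w_x$ be a word in which each half-edge at $x$ occurs once and the other letters are contractions in $\mathcal B_x$. For each half-edge $h$ at $x$ let $Y_1^h,\dots,Y_n^h\in\mathcal B_x$ be orthonormal and self-adjoint, with $\sum_i(Y_i^h)^2\leq\Lambda$. Give each edge an index $i$, and replace each of its two half-edges $h$ by $Y_i^h$. Then
\[
\Big|\sum_{\rm indices}\ \prod_x\tau_x(w_x)\Big|\leq\Lambda^{b-a+1}.
\]
\end{Lemma}

\begin{proof}
The graph can be built from one vertex by attaching $b-a+1$ ears. An ear is a path, possibly closed, whose ends are already present and whose inner vertices are new. Call a family of operators $(T_i)_{i\leq n}$ \emph{open} if $\|\sum T_i^*T_i\|$ and $\|\sum T_iT_i^*\|$ are at most $\Lambda$. Left and right multiplication by $(Y_i^h)_i$ on $L^2(\mathcal B_x)$ are open families.

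After $k$ ears, take the product over the vertices present and sum over the indices of the edges present. We claim that the result is $\Lambda^k\langle\Theta\xi,\eta\rangle$, where $\xi,\eta$ are unit vectors and $\Theta$ is a product of contractions between Hilbert spaces and of open families, one for each unused half-edge at these vertices. For $k=0$ this is $\tau_x(w_x)=\langle w_x1,1\rangle$.

Consider the next ear. Its ends correspond to two open families, which occur in $\Theta$ in a segment $T'_{i'}\Theta_0T_i$. Orient the ear from $T$ to $T'$. At an inner vertex $x$, entered by $h$ and left by $h'$, a cyclic rotation of the word gives
\[
\tau_x(w_x)=\tau_x(w_1Y^h_jw_2Y^{h'}_{j'})=\langle w_1Y_j^hw_2,Y_{j'}^{h'}\rangle .
\]
This is the $(j',j)$ entry of $J_{h'}^*L_{w_1}R_{w_2}J_h$. Here $L$ and $R$ denote left and right multiplication, and $J_h\colon\mathbb C^n\to L^2(\mathcal B_x)$ is the isometry $e_j\mapsto Y_j^h$. Let $K$ be the product of these matrices along the ear, with $K=1$ if there is no inner vertex. It is a product of contractions and open families, and
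\[
\sum_{i,i'}K_{i'i}\,T'_{i'}\Theta_0T_i=\Big(\sum_{i'}T'_{i'}\otimes e_{i'}^*\Big)(\Theta_0\otimes1)(1\otimes K)\Big(\sum_iT_i\otimes e_i\Big).
\]
The two outer factors have norm at most $\Lambda^{1/2}$, which proves the claim for $k+1$. After the last ear only contractions remain.
\end{proof}

\section{Main theorem}

Since equivalence of projections is equality of traces, part (1) of Theorem \ref{main} is the following statement.

\begin{Theorem}\label{null}
There is a universal $C$ such that, for every $N\geq C\Lambda$, the identity is a sum of $N$ null projections of trace $1/N$.
\end{Theorem}

\subsection*{Step 1. A solution in a free product}

Let $\A=W^*(X_1,\dots,X_n)$. Let $\QQ$ be the tracial free product of copies $\A_g$ of $\A$, $g\in\ZN\cup\{\infty\}$. We write $y^g$ for the copy of $y$ in $\A_g$, and call $g$ its \emph{label}. Let $\PP$ be generated by the $\A_g$ with $g\in\ZN$, and let $\alpha$ be the automorphism $y^g\mapsto y^{g+1}$ of $\PP$. In Steps 1 and 2 we assume $N\geq2^{68}\Lambda$, so that
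\[
\varepsilon:=2^{12}(\Lambda/N)^{1/4}\leq1/32 .
\]

A \emph{diagram} consists of a word, a family $\II$ of intervals as in Lemma \ref{center}, and a finite set of vertices with a root $o$. Every letter is owned by a vertex, and the letters owned by $o$ have prescribed labels. Some letters of $o$ are \emph{constants}, that is, fixed contractions in $\A$. All other letters are matched in pairs. Each pair is an edge joining its owners, and this defines a graph $G$.

To evaluate a diagram, give each edge an index $i$ and put $X_i$ in both of its letters. Give each vertex $x\neq o$ a label in $\ZN$, to be used by all its letters. Center the intervals in $\II$ and take the trace. Then sum over the indices and average over the labels.

\begin{Lemma}\label{diagram}
Suppose that a diagram has $f$ constants and $v$ vertices other than $o$, and that:
\begin{enumerate}
\item[(D1)] $G$ is connected, it has at most $v+1$ edges, and $\deg o\geq2$;
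\item[(D2)] for each bridge, the letters of the vertices which it separates from $o$ form an interval in $\II$;
\item[(D3)] if $x\neq o$ has degree $2$, then either its two letters, or the letters strictly between them, form an interval in $\II$.
\end{enumerate}
Then its value has modulus at most $64^{f+2}\Lambda\,\varepsilon^v$.
\end{Lemma}

\begin{proof}
The word has length $L\leq2v+2+f$. By Lemma \ref{center} and freeness, the value is
\[
\sum_\pi p(\pi)\sum_{\rm indices}\kappa_\pi .
\]
Here $\pi$ runs over the noncrossing partitions for which no interval in $\II$ is a union of blocks, $\kappa_\pi$ is computed in $\A$, and $p(\pi)$ is the probability that the labels are constant on each block. As $\tau(X_i)=0$, we may also assume that no matched letter is a block by itself.

Fix $\pi$. Identify two vertices whenever some block contains letters of both. Let $G_\pi$ be the quotient graph, with all edges kept, and let $c$ be the number of classes which do not contain $o$. Then $p(\pi)\leq N^{c-v}$.

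The graph $G_\pi$ has no bridge. Indeed, a bridge of $G_\pi$ is a bridge of $G$ such that no class meets both of its sides. The interval in (D2) would then be a union of blocks.

Let $\sigma\leq\pi$. The product of the traces over the blocks of $\sigma$ within one class is the trace of a single word in a tensor power of $\A$, with one tensor factor for each block. So Lemma \ref{network} applies to $G_\pi$ and gives $|\sum_{\rm indices}\tau_\sigma|\leq\Lambda^{v+1-c}$.

It remains to bound $c$. Suppose that $x\neq o$ is alone in its class. Its degree is not $1$, since its letter would be a block. If its degree were $2$, its two letters would form a block. As $\pi$ is noncrossing, the interval in (D3) would then be a union of blocks. So $\deg x\geq3$. By (D1), $\sum_{x\neq o}(\deg x-2)\leq0$, and hence at most $v/2$ of the vertices $x\neq o$ have degree at least $3$. Therefore $c\leq v/2+v/4$. Summing over $\sigma$ and $\pi$, we bound the value by $64^L\Lambda(\Lambda/N)^{v/4}\leq64^{f+2}\Lambda\varepsilon^v$.
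\end{proof}

\begin{Proposition}\label{free}
There is a unitary $u\in\PP$ such that the elements $\Xt_i=u^*X_i^0u$ and $\Xt_i^g=\alpha^g(\Xt_i)$ have the following properties.
\begin{enumerate}
\item[(a)] $\sum_{g\in\ZN}\Xt_i^g=0$ for all $i$.
\item[(b)] If $W_1,\dots,W_n\in\PP$ are fixed by $\alpha$ and $\sum_i[\Xt_i,W_i]=0$, then the $W_i$ are scalars.
\item[(c)] $\big(\frac1N\sum_g\ad(\Xt_i^g)\ad(\Xt_k^g)\big)_{i,k}\geq1$ in $M_n(\PP\vt\PP^\op)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $Z=(Z_1,\dots,Z_n)$ put $H_g=\sum_k[X_k^g,Z_k]$ and $\delta_g(y)=[y,H_g]$. Since $\tau(X_iX_k)=\delta_{ik}$, we have $\delta_g(X_i^g)=2Z_i+L_i^g(Z)$, where
\[
L_i^g(Z)=\sum_k\Big((X_i^gX_k^g)^\circ Z_k+Z_k(X_k^gX_i^g)^\circ-X_i^gZ_kX_k^g-X_k^gZ_kX_i^g\Big).
\]
Define a norm-continuous map $\Psi$ on $\PP^n$ by
\begin{equation}\label{psi}
\Psi(Z)_i=-\frac1{2N}\sum_{g\in\ZN}\Big(X_i^g+L_i^g(Z)+\sum_{m\geq2}\frac{\delta_g^m(X_i^g)}{m!}\Big)^\circ .
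\end{equation}
The expression in parentheses equals $e^{-H_g}X_i^ge^{H_g}-2Z_i$. Hence a fixed point of $\Psi$ satisfies $\sum_ge^{-H_g}X_i^ge^{H_g}=0$. Also, $\Psi$ preserves the set of self-adjoint $\alpha$-invariant tuples.

The part of \eqref{psi} of degree $m\geq0$ in $Z$ consists of $4^m$ monomials, with coefficients $\pm1/(2\cdot m!)$. Each monomial contains the letter $X_i^g$, and one letter $X_k^g$ for each of its $m$ factors $Z_k$. The indices $k$ are summed, the label $g$ is averaged, and the result is centered. Iterating $\Psi$ from $0$ therefore produces terms $c_tZ^t$. They are indexed by the finite rooted trees $t$ in which a vertex with $m$ children is marked with one of the $4^m$ monomials, and $c_t$ is the product of the coefficients. Let $|t|$ be the number of vertices, and let $z_r=\sum|c_t|\varepsilon^{|t|}$, summed over the trees with at most $r$ levels. Then $z_0=0$ and $z_{r+1}=\frac\varepsilon2e^{4z_r}$. By induction,
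\begin{equation}\label{z}
z:=\sum_t|c_t|\varepsilon^{|t|}\leq\tfrac14 .
\end{equation}

Put $b=\sum_kX_k^\infty Z_k^t$. The moment $\tau((b^*b)^p)$ is the value of a diagram whose root owns the $2p$ letters with label $\infty$, and whose graph consists of $2p$ copies of $t$ attached to the root. Condition (D1) is clear. Condition (D2) holds because the letters of each subtree form a centered subword. Condition (D3) is read off from the four monomials of $L_i^g$. Thus $\tau((b^*b)^p)\leq64^2\Lambda\varepsilon^{2p|t|}$, and letting $p\to\infty$ gives $\|b\|\leq\varepsilon^{|t|}$. Since $Z_i^t=E_\PP(X_i^\infty b)$, we obtain
\[
\|Z_i^t\|\leq\Lambda^{1/2}\varepsilon^{|t|}.
\]
By \eqref{z}, the series $Z=\sum_tc_tZ^t$ converges absolutely in norm. Its partial sum over the trees with at most $r$ levels is $\Psi^r(0)$. So $Z$ is a self-adjoint $\alpha$-invariant fixed point of $\Psi$. Then $H_0$ is skew-adjoint and $H_g=\alpha^g(H_0)$, and $u=e^{H_0}$ satisfies (a).

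Let $L_0^2$ be the trace-zero part of $L^2(\QQ)$. Define a self-adjoint operator $\G$ on $(L_0^2)^n$ by
\[
(\G W)_i=\frac1N\sum_{g\in\ZN}\sum_k\big[\Xt_i^g,[\Xt_k^g,W_k]\big].
\]
We claim that $\|\G-2\|\leq1$. Substitute $\Xt_i^g=\sum_m\delta_g^m(X_i^g)/m!$ and $Z=\sum_tc_tZ^t$. The four terms which contain no tree combine with $-2W_i$ to give $\frac1N\sum_gL_i^g(W)$. In this way $\G-2$ becomes an absolutely convergent sum of monomial maps, which we call \emph{links}. A link contains $W_k$, the letters $X_i^g$ and $X_k^g$, and possibly some trees, each with its accompanying letter. We may center the output of each link, because the total output has trace zero. Weight the absolute value of the coefficient of a link by $\varepsilon^d$, where $d$ is its number of tree vertices. By \eqref{z}, these weighted coefficients add up to at most $4(e^{4z})^2<30$.

Let $y$ be a word of $f\geq1$ contractions taken from the algebras $\A_g$, $g\in\ZN\cup\{\infty\}$. Let $y_k$ be the tuple with $y^\circ$ in place $k$ and zero elsewhere. For $p\geq2$, expand $\sum_k\langle(\G-2)^py_k,y_k\rangle$ over sequences of $p$ links. Fix the label of the outermost link and make this link the root, which also owns the letters of $y$ and $y^*$. The other $p-1$ links are vertices. The links form a cycle through the root, closed by the sum over $k$, and the trees hang from this cycle. Conditions (D1)--(D3) hold as before, since a link of degree $2$ is one of the monomials of $L_i^g$, applied to a centered subword. Lemma \ref{diagram} gives
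\[
\Big|\sum_k\langle(\G-2)^py_k,y_k\rangle\Big|\leq64^{2f+2}\Lambda\,\varepsilon^{-1}(30\varepsilon)^p\longrightarrow0 .
\]
Taking $p$ even, we see that the spectral measure of $\G-2$ at each $y_k$ is supported in $[-1,1]$. These vectors span a dense subspace, so the claim follows.

In particular $\G\geq1$. If $W$ is as in (b), then $\G W^\circ=0$, and (b) follows. By freeness, the closed span of $\PP X_1^\infty\PP$ is a $\PP$-bimodule contained in $L_0^2$ and isomorphic to $L^2(\PP\vt\PP^\op)$. Restricting $\G$ to it gives (c).
\end{proof}

\subsection*{Step 2. A solution outside a small projection}

\begin{Proposition}\label{almost}
Let $N\geq2^{68}\Lambda$ and $0<r<1$. There are mutually orthogonal null projections $F_1,\dots,F_N\in\M$ with $\tau(F_j)\leq1/N$ and $\tau(I-\sum_jF_j)\leq2r$.
\end{Proposition}

For the proof we may pass to a subfactor and assume that $\M$ has separable predual. Fix a partition $E_1,\dots,E_N$ of $I$ in $\M$ into projections of trace $1/N$, and put
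\[
U=\sum_je^{2\pi\ii j/N}E_j,\qquad \E(y)=\sum_jE_jyE_j=\frac1N\sum_gU^gyU^{-g}.
\]
By Theorem \ref{popa}, $\M^\omega$ contains a unitary with the distribution of $U$ which is free from $\A$. It is conjugate to $U$, so some unitary conjugate $\A_0$ of $\A$ in $\M^\omega$ is free from $U$. The algebras $U^g\A_0U^{-g}$ are then free. We identify the algebra which they generate with $\PP$, so that $\alpha=\operatorname{Ad}U$ and
\begin{equation}\label{perp}
E_\PP(U^g)=0\qquad(0\neq g\in\ZN).
\end{equation}
By Proposition \ref{free}, there are unitaries $w_m\in\M$ such that $\Xt_i=(w_m^*X_iw_m)_m$ and $\E(\Xt_i)=0$.

In $\M^\omega\vt(\M^\omega)^\op$ consider the projection
\[
\Delta=\sum_jE_j\otimes E_j^\op=\frac1N\sum_gU^g\otimes(U^{-g})^\op ,
\]
which has trace $1/N$. For a self-adjoint tuple $Y$, let $\Gamma(Y)$ be the row $(\ad(Y_1)\Delta,\dots,\ad(Y_n)\Delta)$ and let $\Pi(Y)$ be its range projection. Always $\tr\Pi(Y)\leq n/N$. Put $\Gamma=\Gamma(\Xt)$ and $\Pi=\Pi(\Xt)$. The matrix $\Gamma^*\Gamma$ is the compression by $1_n\otimes\Delta$ of the matrix in Proposition \ref{free}(c). Hence $\Gamma^*\Gamma\geq1_n\otimes\Delta$, and so
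\begin{equation}\label{Pi}
\tr\Pi=n/N,\qquad\Pi\leq\Gamma\Gamma^* .
\end{equation}

\begin{Lemma}\label{rigid}
Let $B_1,\dots,B_n\in\M^\omega$ be self-adjoint, commute with $U$, and satisfy $\sum_i[\Xt_i,B_i]=0$. Put $T=\sum_i\ad(B_i)\ad(\Xt_i)$. If $(1-\Pi)T(1-\Pi)\leq0$, then the $B_i$ are scalars.
\end{Lemma}

\begin{proof}
The elements $E_\PP(B_i)$ satisfy the hypothesis of Proposition \ref{free}(b), so they are scalars. Subtracting them does not change $T$, and we may assume that $E_\PP(B_i)=0$. Put $B_0=\sum_iB_i\Xt_i=\sum_i\Xt_iB_i$. It is self-adjoint and $E_\PP(B_0)=0$. We have $T=T_1+T_2$, where
\[
T_1=B_0\otimes1-\sum_iB_i\otimes\Xt_i^\op,\qquad T_2=1\otimes B_0^\op-\sum_i\Xt_i\otimes B_i^\op .
\]
These two self-adjoint operators are orthogonal, and each has squared $2$-norm $a^2:=\sum_{i=0}^n\|B_i\|_2^2$.

The projection $\Pi$ belongs to the von Neumann algebra
\[
\sum_g(\PP\vt\PP^\op)\big(U^g\otimes(U^{-g})^\op\big).
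\]
Each elementary tensor in $T$ has one leg in $\PP$ and the other orthogonal to $\PP$. By \eqref{perp}, $T$ is therefore orthogonal to this algebra. So the negative operator $(1-\Pi)T(1-\Pi)$ has trace zero, and it vanishes. It follows that
\[
2a^2=\|T\|_2^2=\|\Pi T\|_2^2+\|(1-\Pi)T\Pi\|_2^2\leq2\|\Pi T\|_2^2 .
\]
Again by \eqref{perp}, the expectation of $\Delta$ onto $\M^\omega\vt\PP^\op$ is $1/N$. This algebra contains $\ad(\Xt_i)T_1$. Using \eqref{Pi} and $\sum_i\ad(\Xt_i)^2\leq4\Lambda$, we get
\[
\|\Pi T_1\|_2^2\leq\sum_i\|\Delta\ad(\Xt_i)T_1\|_2^2=\frac1N\sum_i\|\ad(\Xt_i)T_1\|_2^2\leq\frac{4\Lambda}Na^2 .
\]
The same bound holds for $T_2$. Hence $a^2\leq(16\Lambda/N)a^2$, and $a=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{almost}]
Choose a projection $q\in\M$ of trace $r$ which commutes with $U$. For a unitary $w$ put
\[
D_i(w)=(I-q)\,\E(w^*X_iw)\,(I-q).
\]
It suffices to find $w\in\M$ with $\sum_i\tau(\operatorname{supp}D_i(w))\leq r$. Indeed, the join $R$ of $q$ and these supports commutes with $U$, and we can take $F_j=wE_j(I-R)w^*$. Suppose that there is no such $w$.

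\smallskip
\emph{Almost minimizers.} Let $\delta>0$, and let $v_0\in\M$ be a unitary with $\sum_i\|D_i(v_0)\|_1<\delta^2$. Put $f_\mu(x)=(x^2+\mu^2)^{1/2}$. Choose a decreasing sequence $\mu_k>0$ with $n\mu_k\leq\delta^28^{-k}$ and $\sum_i\tau(f_{\mu_0}(D_i(v_0)))<\delta^2$. Recursively, define
\[
\Phi_k(w)=\sum_i\tau\big(f_{\mu_k}(D_i(w))\big)+\delta\sum_{l<k}2^{-l-1}\|w-v_l\|_2^2 ,
\]
and for $k\geq1$ choose a unitary $v_k\in\M$ with
\[
\Phi_k(v_k)\leq\Phi_k(v_{k-1}),\qquad\Phi_k(v_k)\leq\inf\Phi_k+\eta_k .
\]
The number $0<\eta_k\leq\delta^28^{-k}$ is specified below. The second inequality also holds for $k=0$, with $\eta_0=\delta^2$. We have
\begin{align*}
\Phi_k(v_{k+1})-n\mu_k+\delta2^{-k-1}\|v_{k+1}-v_k\|_2^2&\leq\Phi_{k+1}(v_{k+1})\leq\Phi_{k+1}(v_k)\\
&\leq\Phi_k(v_k)\leq\Phi_k(v_{k+1})+\eta_k .
\end{align*}
Thus $\|v_{k+1}-v_k\|_2^2\leq4^{1-k}\delta$. So the $v_k$ stay within $4\sqrt\delta$ of $v_0$ and converge in $2$-norm to a unitary $v\in\M$.

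The function $f_\mu'(x)^2=x^2/(x^2+\mu^2)$ increases to the indicator of $\{x\neq0\}$ as $\mu\downarrow0$. Comparing $\mu_k$ with a fixed $\mu$, and then letting $\mu\downarrow0$, gives
\[
\liminf_k\sum_i\|f'_{\mu_k}(D_i(v_k))\|_2^2\geq\sum_i\tau(\operatorname{supp}D_i(v))>r .
\]
For a suitable $k\geq1$ put $Y_i=v_k^*X_iv_k$ and $B_i=f'_{\mu_k}(D_i(v_k))$. Then the $B_i$ are self-adjoint contractions which commute with $U$, and
\begin{equation}\label{B}
B_iq=0,\qquad\sum_i\|B_i\|_2^2>r .
\end{equation}

\smallskip
\emph{First- and second-order conditions.} The infimum of $\Phi_k$ over the unitaries of $\M^\omega$ equals that over the unitaries of $\M$. For a self-adjoint contraction $H\in\M^\omega$, the function $\phi(\theta)=\Phi_k(v_ke^{\ii\theta H})$ therefore satisfies $\phi\geq\phi(0)-\eta_k$. Since $f_{\mu_k}$ is holomorphic in a strip, the first three derivatives of $\phi$ have bounds which depend only on $\mu_k$, $\delta$, $n$ and $\Lambda$. By Taylor's formula, we can fix $\eta_k$ in advance so that $|\phi'(0)|\leq\delta$ and $\phi''(0)\geq-\delta$ for all such $H$.

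The second sum in $\Phi_k$ contributes at most $2\delta$ in modulus to either derivative. The first sum contributes $\ii\sum_i\tau([B_i,Y_i]H)$ to $\phi'(0)$. Hence
\begin{equation}\label{first}
\Big\|\sum_i[Y_i,B_i]\Big\|_1\leq3\delta .
\end{equation}
If $\E([Y_i,H])=0$ for all $i$, then the first derivatives of the $D_i$ vanish. The first sum then contributes $-\sum_i\tau(B_i[[Y_i,H],H])$ to $\phi''(0)$. So for all self-adjoint $H\in\M^\omega$ with $\E([Y_i,H])=0$ for all $i$,
\begin{equation}\label{second}
\sum_i\langle[Y_i,H],[B_i,H]\rangle\leq3\delta\|H\|^2 .
\end{equation}

By Theorem \ref{popa} there is a standard semicircular $s\in\M^\omega$ free from $\M$. Let $\xi\in\M\vt\M^\op$ be a contraction with $\Pi(Y)\xi=0$, and let $H=\xi\sharp s$. Then $\E([Y_i,H])=0$ for all $i$, and the same holds for the real and imaginary parts of $H$. Both parts have norm at most $2$, by Lemma \ref{semi}. Apply \eqref{second} to each of them. In the expansion of the left side of \eqref{second} for $H$, the cross terms are purely imaginary. We obtain $\operatorname{Re}\tr(\xi^*T\xi)\leq24\delta$, where $T=\sum_i\ad(B_i)\ad(Y_i)$. Taking for $\xi$ the support of the positive part below gives
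\begin{equation}\label{hess}
\tr\Big[\big((1-\Pi(Y))\operatorname{Re}T\,(1-\Pi(Y))\big)_+\Big]\leq24\delta .
\end{equation}

\smallskip
\emph{Passage to the limit.} We have $\lim_\omega\sum_i\|D_i(w_m)\|_1=0$. Apply the above with $v_0=w_m$ and $\delta=\delta_m$, where $\lim_\omega\delta_m=0$. This gives tuples $Y^{(m)}$ and $B^{(m)}$. The sequence $(Y^{(m)})_m$ represents $\Xt$. Let $B$ be the tuple in $\M^\omega$ represented by $(B^{(m)})_m$.

Regard $\M^\omega\vt(\M^\omega)^\op$ as a subalgebra of $(\M\vt\M^\op)^\omega$. The projection $\Pi'=(\Pi(Y^{(m)}))_m$ satisfies $\Pi'\Gamma=\Gamma$ and $\tr\Pi'\leq n/N$. By \eqref{Pi}, $\Pi'=\Pi$. Now \eqref{first} and \eqref{hess} show that $B$ satisfies the hypotheses of Lemma \ref{rigid}; note that $\sum_i[\Xt_i,B_i]=0$ makes the limit operator $T$ self-adjoint. So the $B_i$ are scalars. But \eqref{B} gives $B_iq=0$ and $\sum_i\|B_i\|_2^2\geq r$, a contradiction.
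\end{proof}

\subsection*{Step 3. Absorbing the remainder}

\begin{Lemma}\label{absorb}
There is a universal $C_1$ with the following property. For every $\sigma>0$ there are $\rho>0$ and a projection $S$ such that:
\begin{enumerate}
\item $\tau(S)\leq\sigma$, and $\tau(SX_i)=0$ for all $i$;
\item if $R\leq I-S$ is a projection with $\tau(R)\leq\rho$ and $\tau(RX_i)=0$ for all $i$, then $S+R$ is a sum of at most $C_1\Lambda$ mutually orthogonal null projections.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{The projection $S$.} Let $K=(K_{ab})_{0\leq a,b\leq n+1}$ be the matrix over $\M$ with diagonal entries $I$, with $K_{0i}=K_{i0}=\Lambda^{-1/2}X_i$ for $1\leq i\leq n$, and with all other entries zero. The column $(\Lambda^{-1/2}X_i)_i$ is a contraction, so $K\geq0$. Put $J=K^{1/2}$. By Theorem \ref{wfy}, some nonzero projection $p$ compresses all the elements $J_{ac}^*yJ_{bd}$, $y\in\{I,X_1,\dots,X_n\}$, to their traces. Choose partial isometries $v_0,\dots,v_{n+1}$ with orthogonal ranges under $p$ and a common initial projection $f$, where $0<\tau(f)\leq\sigma/(n+2)$. The elements $W_a=\sum_cJ_{ac}v_c$ satisfy $W_a^*yW_b=\tau(yK_{ba})f$ for these $y$. That is,
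\begin{equation}\label{star}
W_a^*W_b=\delta_{ab}f,\qquad W_a^*X_iW_b=\Lambda^{-1/2}(\delta_{a0}\delta_{bi}+\delta_{ai}\delta_{b0})f .
\end{equation}
So $S_0=W_0W_0^*$ and $S_1=\sum_{a\geq1}W_aW_a^*$ are orthogonal null projections, and $S=S_0+S_1$ satisfies (1). With $c_0$ from Lemma \ref{fh}, put
\[
m=\lceil(1+80c_0)\Lambda\rceil,\qquad\rho=\frac{\tau(f)}{80nm+n(n+2)} .
\]

Let $R\neq0$ be as in (2). The right supports of the elements $RX_iW_a$ lie under $f$, and their join has trace at most $n(n+2)\tau(R)$. Hence there are $80nm$ partial isometries $t$, with initial projection $R$ and orthogonal ranges under $f$, such that $RX_iW_at=0$ for all $i$ and $a$.

\smallskip
\emph{Pairs of opposite compressions.} For a self-adjoint tuple $Y$ in $R\M R$ write $|Y|=\|\sum_iY_i^2\|^{1/2}$. Suppose that $|Y|\leq\Lambda^{-1/2}$. Put $h_i=\Lambda^{1/2}Y_i$ for $i\leq n$, and $h_{n+1}=(R-\sum_{i\leq n}h_i^2)^{1/2}$. Take one of the $t$ and set
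\[
V_\pm=\frac1{\sqrt2}\Big(W_0t\pm\sum_{a=1}^{n+1}W_ath_a\Big).
\]
By \eqref{star}, these are partial isometries with initial projection $R$, and
\[
V_\pm^*X_iV_\pm=\pm Y_i,\qquad V_+^*V_-=V_+^*X_iV_-=0 .
\]
We say that $V_\pm$ \emph{realizes} $\pm Y$. The sum of their ranges is a subprojection of $S_0$ plus a subprojection of $S_1$.

Call two partial isometries $V',V''$ \emph{separated} if $V'^*V''=V'^*X_iV''=0$ for all $i$. Those obtained from different $t$ are separated, and all of them are separated from $R$. The partial isometry $R$ realizes the tuple $(RX_iR)_i$, whose entries have trace zero and whose size $|\cdot|$ is at most $\Lambda^{1/2}$.

\smallskip
\emph{Cancellation.} Apply Lemma \ref{fh} in $R\M R$ to one coordinate of this tuple after another. We obtain self-adjoint tuples $P^0=0,P^1,\dots,P^{40n}=(RX_iR)_i$ with
\[
P^l-P^{l-1}=u_lA^lu_l^*-A^l .
\]
Here $u_l$ is a unitary of $R\M R$, and $A^l$ has only one nonzero coordinate. At each stage at most one coordinate is unfinished, so $|P^l|$ and $|A^l|$ are at most $(1+80c_0)\Lambda^{1/2}$. After division by $m$ they are at most $\Lambda^{-1/2}$.

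Using a new $t$ each time, construct $m$ pairs realizing $\pm P^l/m$ for each $1\leq l<40n$, and $m$ pairs realizing $\pm A^l/m$ for each $1\leq l\leq40n$. In the latter pairs replace $V_-$ by $V_-u_l^*$, which realizes $-u_lA^lu_l^*/m$. Divide all these partial isometries, together with $R$, into $40n$ groups. Group $l$ consists of:
\begin{itemize}
\item the $m$ realizing $P^l/m$, or $R$ itself if $l=40n$;
\item the $m$ realizing $-P^{l-1}/m$, if $l>1$;
\item the $m$ realizing $A^l/m$ and the $m$ realizing $-u_lA^lu_l^*/m$.
\end{itemize}
Each group is a family $V_1,\dots,V_k$ of $k\leq4m$ separated partial isometries with $\sum_aV_a^*X_iV_a=0$ for all $i$. The ranges of
\[
k^{-1/2}\sum_{a=1}^ke^{2\pi\ii aj/k}V_a\qquad(1\leq j\leq k)
\]
are therefore null and mutually orthogonal, and their sum is $\sum_aV_aV_a^*$. Different groups are separated, so the sum over all groups of the $j$th range is still null. This gives at most $4m$ null projections. What remains of $S+R$ is a subprojection of $S_0$ plus a subprojection of $S_1$. The total is at most $4m+2$.
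\end{proof}

We can now put the three steps together.

\begin{proof}[Proof of Theorem \ref{null}]
Put $C_2=\max(2^{69},C_1)$. Suppose first that $N=3k$ with $k\geq C_2\Lambda$. Let $\sigma=1/(18(n+1)k)$, and take $S$ and $\rho$ from Lemma \ref{absorb}. By Lemma \ref{corner}, the compression of $V$ to $I-S$ has index at most $2\Lambda$. Proposition \ref{almost} gives orthogonal null projections $F_1,\dots,F_k\leq I-S$ with $\tau(F_j)\leq1/k$, such that $R=I-S-\sum_jF_j$ has trace at most $\min(\rho,\sigma)$. Since $\tau(RX_i)=0$, we can write $S+R=G_1+\dots+G_k$ with orthogonal null projections $G_j$, some of which may be zero.

It remains to equalize the traces. Put $\gamma=\tau(S+R)\leq2\sigma$ and $d_j=1/k-\tau(F_j)$. Then $d_j\geq0$ and $\sum_jd_j=\gamma$. The numbers
\[
t_j=\gamma+\sum_{l\leq j}\big(\tau(G_l)-d_l\big)\qquad(0\leq j\leq k)
\]
lie in $[0,2\gamma]$, and $t_0=t_k$. For $1\leq j\leq k$ choose $F_j'\leq F_j$ of trace $t_j$, and put $F_0'=F_k'$. The projections
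\[
(F_j-F_j')+G_j+F_{j-1}'\qquad(1\leq j\leq k)
\]
have trace $1/k$ and sum $I$. Let $F_j''$ be the largest subprojection of $F_j-F_j'$ with $F_j''X_i(G_j+F_{j-1}')=0$ for all $i$. Then
\[
\tau(F_j'')\geq\frac1k-3\gamma-3n\gamma\geq\frac2{3k}.
\]
Enlarge $G_j$ and $F_{j-1}'$ to trace $1/(3k)$ by adding orthogonal subprojections of $F_j''$. The two enlarged projections are null. The rest of $F_j-F_j'$ is null and also has trace $1/(3k)$. This proves the theorem for multiples of $3$ which are at least $3C_2\Lambda$.

Now let $N\geq9C_2\Lambda$ be arbitrary, and let $s\in\{0,1,2\}$ be its residue modulo $3$. There is a multiple of $3$ between $3C_2\Lambda$ and $N/2$. So by the case just proved, there is a null projection of trace at least $2/N$. Take $s$ orthogonal subprojections of it, each of trace $1/N$. By Lemma \ref{corner}, the compression of $V$ to the complement of their sum has index at most $2\Lambda$. As $N-s\geq6C_2\Lambda$, this complement is a sum of $N-s$ null projections of trace $1/N$. Thus $C=9C_2$ works.
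\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Theorem \ref{null}. For (2), let $\mathcal B$ be the algebra spanned by $\F$. The sum $\sum bb^*$ over an orthonormal basis of $\mathcal B$ does not depend on the basis. For the basis $I,X_1,\dots,X_n$ it has norm $\Lambda+1$. For a basis of normalized matrix units, it equals $k/t$ on a summand $M_k(\mathbb C)$ whose minimal projections have trace $t$. So some summand, with matrix units $e_{ab}$, has $k/t=\Lambda+1$.

Suppose that $\sum_{j=1}^N\lambda_ju_jyu_j^*=\tau(y)I$ on $\mathcal B$, where the $u_j$ are unitaries, $\lambda_j\geq0$ and $\sum_j\lambda_j=1$. The matrix $(e_{ab})\in M_k(\M)$ is positive and has norm $k$. Applying the identity to each entry gives $\sum_j\lambda_j(u_je_{ab}u_j^*)_{a,b}=t\cdot1$. Hence $\lambda_jk\leq t$ for all $j$, and $N\geq k/t$.
\end{proof}

\section{Applications}

In this section $C$ is the constant of Theorem \ref{main}. The first and third deductions are those of \cite{CFY} and \cite{WFY}; what is new is the number $N$.

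\begin{Theorem}
Let $A\geq0$, $\tau(A)=1$ and $A\neq I$. Put $\Lambda=\|A-I\|^2/\|A-I\|_2^2$. For every $N\geq C\Lambda$, the operator $A$ is a sum of $N$ projections of trace $1/N$. For every $\Lambda\geq1$ there is such an $A$ which is not a sum of fewer than $\Lambda+1$ projections.
\end{Theorem}

\begin{proof}
The index of $\{A\}$ is $\Lambda$. If $E_jAE_j=E_j$, then $A^{1/2}E_jA^{1/2}$ is a projection equivalent to $E_j$, and these projections add up to $A$. For the last assertion take $A=(\Lambda+1)p$, where $p$ is a projection of trace $1/(\Lambda+1)$, and note that $\|A\|=\Lambda+1$.
\end{proof}

\begin{Theorem}
Let $\F$ be a finite set of elements of trace zero, not all zero, and let $N\geq C\Lambda(\F)$. There is one unitary $U$ with $U^N=I$ such that every $X$ in the span of $\F$ equals $UB-BU$ for some $B\in\M$ with $\|B\|\leq\frac N4\|X\|$.
\end{Theorem}

\begin{proof}
Take $U$ from Theorem \ref{main}, and put
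\[
B'=\frac1N\sum_{g=0}^{N-1}\Big(g-\frac{N-1}2\Big)U^gXU^{-g}.
\]
Since $\sum_gU^gXU^{-g}=0$, we have $UB'U^*-B'=X$. Also $\|B'\|\leq\frac N4\|X\|$. Take $B=B'U^*$.
\end{proof}

\begin{Theorem}
Let $X\in\M$ be nonscalar and let $N\geq C\Lambda(\{X\})$. Then $X=Y+K$, where $Y$ is normal and $K^N=0$.
\end{Theorem}

\begin{proof}
Take $E_1,\dots,E_N$ from Theorem \ref{main}, and put $T=\sum_{j<k}E_jXE_k$. The operator $Y=\tau(X)I+T+T^*$ is normal. The difference $K=X-Y$ is strictly lower triangular with respect to $E_1,\dots,E_N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} P. Biane and R. Speicher, \emph{Stochastic calculus with respect to free Brownian motion and analysis on Wigner space}, Probab. Theory Related Fields 112 (1998), 373--409.

\bibitem{BP} J. M. Borwein and D. Preiss, \emph{A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions}, Trans. Amer. Math. Soc. 303 (1987), 517--527.

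\bibitem{Bu} A. Buchholz, \emph{Operator Khintchine inequality in non-commutative probability}, Math. Ann. 319 (2001), 1--16.

\bibitem{CFY} X. Cao, J. Fang and Z. Yao, \emph{On finite sums of projections and Dixmier's averaging theorem for type ${\rm II}_1$ factors}, J. Funct. Anal. (2024), 110568; arXiv:2012.00440.

\bibitem{FH} T. Fack and P. de la Harpe, \emph{Sommes de commutateurs dans les alg\`ebres de von Neumann finies continues}, Ann. Inst. Fourier 30 (1980), no. 3, 49--73.

\bibitem{MS} J. A. Mingo and R. Speicher, \emph{Sharp bounds for sums associated to graphs of matrices}, J. Funct. Anal. 262 (2012), 2272--2288.

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{PiPo} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 57--106.

\bibitem{Po14} S. Popa, \emph{Independence properties in subalgebras of ultraproduct ${\rm II}_1$ factors}, J. Funct. Anal. 266 (2014), 5818--5846; arXiv:1308.3982.

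\bibitem{Po22} S. Popa, \emph{On the paving size of a subfactor}, arXiv:2210.04396.

\bibitem{PV} S. Popa and S. Vaes, \emph{On the optimal paving over MASAs in von Neumann algebras}, arXiv:1507.01072.

\bibitem{Wa} J. Wang, \emph{A uniform commutator bound in finite von Neumann algebras}, arXiv:2609.16932.

\bibitem{WFY} S. Wen, J. Fang and Z. Yao, \emph{A stronger version of Dixmier's averaging theorem and some applications}, J. Funct. Anal. (2024); preprint version arXiv:2303.10602.

\end{thebibliography}

\end{document}
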